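\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newenvironment{Proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Determinantal representations of arbitrary plane curves]{Determinantal representations\\ of arbitrary plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider representations of ternary forms $F$ over an algebraically closed field as determinants
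$$
F=\det(M_{ij}),\qquad \deg M_{ij}=b_j-a_i,
$$
with prescribed integers $a_i$, $b_j$. Chiantini and Migliore found the degrees for which a \emph{general} complex form has such a representation. We prove that for these degrees \emph{every} form has one, including singular, reducible and non-reduced forms. The proof works in any characteristic. It changes the degrees of two rows at a time, by perturbing a matrix with two proportional rows.

As an application, we determine the graded Betti numbers of line bundles on every smooth plane curve: the list depends only on the degree of the curve. It also follows that every complex ternary form of even degree is a sum of four squares.
\end{abstract}

\section{Introduction and statement of the problem}

The papers \cite{Dixon,Dickson,Beauville,CCG,CM} deal with equations of plane curves written as
\begin{equation}
\label{det}
F=\det M,\qquad M=(M_{ij})_{i,j=1}^r,\qquad M_{ij}\in S_{b_j-a_i}.
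\end{equation}
Throughout, $k$ is an algebraically closed field, $S=k[x,y,z]$, and $S_m$ is the space of forms of degree $m$ (so $S_m=0$ for $m<0$). We call the collection of integers
$$
\tau=(a_1,\ldots,a_r;\,b_1,\ldots,b_r)
$$
the \emph{type} of the representation (\ref{det}). The number $n=\sum b_j-\sum a_i$ is its \emph{degree}, and we assume $n\ge1$. After permuting rows and columns, a type becomes \emph{ordered}:
$$
a_1\le\ldots\le a_r,\qquad b_1\le\ldots\le b_r.
$$
The matrices of type $\tau$ form a vector space $\M(\tau)$, and solving (\ref{det}) means finding a point in a fibre of the map
\begin{equation}
\label{map}
\det\colon\M(\tau)\longrightarrow S_n.
\end{equation}
The types for which this map is dominant were found by Chiantini and Migliore \cite{CM}. In our notation their result reads as follows.

\begin{known}
Let $k=\mathbb C$. A general form of degree $n$ has a representation of an ordered type $\tau$ if and only if $b_i\ge a_i$ for all $i$, and $\sum_{l>i}(b_l-a_l)\in\{0,n\}$ whenever $b_i<a_{i+1}$.
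\end{known}

Dominance leaves an unspecified closed set of possible exceptions, and so does not decide whether a \emph{given} curve has the representation. In similar problems exceptions do occur: a general complex binary cubic is a sum of two cubes, while $x^2y$ is not. The problem considered here is to find the exceptions for (\ref{map}). The answer is classical for matrices with linear entries (see Section~2), but for arbitrary types it has, to our knowledge, remained open. We show that there are none.

\begin{theorem}
\label{th1}
For a type $\tau$ of degree $n$ the following are equivalent:
\begin{enumerate}
\item[(i)] some irreducible form in $S_n$ has a representation of type $\tau$;
\item[(ii)] a general form in $S_n$ has a representation of type $\tau$;
\item[(iii)] every form in $S_n$ has a representation of type $\tau$.
\end{enumerate}
These statements hold for all ordered types with $b_{i-1}\ge a_i$, $i=2,\ldots,r$.
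\end{theorem}

Theorem~\ref{th1} is deduced in Section~4 from a more precise statement, Theorem~\ref{th2}. The theorem of Chiantini and Migliore is not used in the proof.

\section{Determinantal representations in classical problems}

We recall three questions which are special cases or reformulations of (\ref{det}).

\medskip
{\bf 2.1. Matrices with linear entries.}
Let $a_i=0$ and $b_j=1$ for all $i,j$. Dixon \cite{Dixon} wrote a general plane curve as a symmetric determinant of this type, and Dickson \cite{Dickson} treated arbitrary plane curves without the symmetry requirement. For a smooth curve of genus $g$, these representations correspond to line bundles of degree $g-1$ without sections \cite{Beauville}. Such bundles form a dense open set. Other types require line bundles with many sections, and there the passage from a general curve to a special one is not automatic: a limit of such bundles can have still more sections, and hence a different type.

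\medskip
{\bf 2.2. Finite subschemes of a curve.}
For $r=2$, the representation $F=AD-BC$ with coprime $A,B$ says that the curve contains the complete intersection $A=B=0$. Complete intersections on general curves and hypersurfaces were studied by Carlini, Chiantini and Geramita \cite{CCG}. For larger $r$ the same relation with finite subschemes is given by the Hilbert--Burch theorem, and it is worked out for general curves in \cite{CM}. The numerical restrictions imposed by irreducibility of the curve go back to Gruson and Peskine \cite{GP}.

\medskip
{\bf 2.3. Sums of squares.}
Fr\"oberg, Ottaviani and Shapiro \cite{FOS} proved that a general complex form of degree $md$ in $N+1$ variables is a sum of $m^N$ $m$th powers. For $N=m=2$ this gives four squares, which is equivalent to a representation of type $(0,0;d,d)$. The theorem of Blekherman and Teitler \cite{BT} then gives eight squares for an arbitrary ternary form. The difference between general and arbitrary forms in this problem is discussed in \cite{LORS}. A uniform bound for sums of powers is also the subject of the recent preprint \cite{U}, which may overlap with our result for this particular type.

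\section{Examples}

The first two examples contain the ingredients of the proof. The third shows why a more direct argument fails.

\begin{example}
\label{ex1}
Let $0\ne F\in S_n$ and $1\le e\le n$. Take a linear form $p$ not dividing $F$. The restriction of $F$ to the line $p=0$ is a non-zero binary form, so it has a divisor of degree $e$. Lifting this divisor to $q\in S_e$, we get
$$
F=pA+qB.
$$
Thus a $2\times2$ representation with a linear entry always exists. Moreover, for fixed $p$ there are only finitely many choices of $q$ modulo $p$, up to a scalar.
\end{example}

\begin{example}
\label{ex2}
We write $\det(u;w;\ldots)$ for the determinant with rows $u,w,\ldots$. For rows $\rho,s,t$ of length two and $\varepsilon\ne0$,
$$
\det(\varepsilon^{-1}q\rho+s;\;p\rho+\varepsilon t)=\det(ps-qt;\,\rho)+\varepsilon\det(s;t).
$$
Let $p,q$ be linear, let the entries of $\rho$ have degree $d-1$, and let those of $s,t$ have degree $d$. The left side has type $(0,0;d,d)$, while its limit as $\varepsilon\to0$ has type $(-1,1;d,d)$. Repeating such steps, with $q$ of larger degree, leads to the type $(-d,d;d,d)$. There the second row is constant and the problem is trivial. We shall go back along this chain, keeping $F$ fixed.
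\end{example}

\begin{example}
Let $k=\mathbb C$. If (\ref{map}) were a submersion at some matrix with zero determinant, it would be surjective by homogeneity. For the type $(0,0;d,d)$, $d\ge1$, no such matrix exists. Indeed, a singular matrix of this type has entries $u_iw_j$, where $(u_1,u_2)$ or $(w_1,w_2)$ is a pair of forms of positive degree. So the entries have a common zero in $\mathbb P^2$, and every form in the image of the differential vanishes there.
\end{example}

\section{Variation of the type}

{\bf 4.1. Admissible types and good representations.}
For the applications in Section~6 we also need to control the constant entries of the matrix. Let $B\subset\{2,\ldots,r\}$ be a set of \emph{marked} rows. Denote by $\M(\tau,B)$ the subspace of $\M(\tau)$ in which all entries of degree zero in the marked rows vanish. We call $(\tau,B)$ \emph{admissible} if $\tau$ is ordered and
\begin{equation}
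\label{adm}
b_{i-1}\ge a_i\quad(i=2,\ldots,r),\qquad b_{i-1}>a_i\quad(i\in B).
\end{equation}

Fix a non-zero form $F\in S_n$. A matrix $M\in\M(\tau,B)$ with $\det M=F$ is called a \emph{good representation} if
\begin{enumerate}
\item[(G1)] the fibre of $\det\colon\M(\tau,B)\to S_n$ has local dimension at most $\dim\M(\tau,B)-\dim S_n$ at $M$;
\item[(G2)] the cofactors of the first row of $M$ have no common factor of positive degree.
\end{enumerate}
The bound in (G1) is the smallest possible dimension of a non-empty fibre. A common factor of the cofactors divides $F$. Hence (G2) says that for each irreducible factor $G$ of $F$ some cofactor is not divisible by $G$, and this is an open condition on the cofactors.

Condition (G1) is used through the following standard dimension argument, familiar for instance from the theory of limit linear series \cite{EH}.

\begin{lemma}
\label{persist}
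Let $E,W$ be finite-dimensional vector spaces, let $\delta=\dim E-\dim W$, and let $\Psi\colon E\times k\to W$ be a polynomial map. For a fixed $F\in W$ put $X_\varepsilon=\{\xi\in E:\Psi(\xi,\varepsilon)=F\}$. Suppose that $\xi_0\in X_0$ and $\dim_{\xi_0}X_0\le\delta$. Then every Zariski open neighbourhood of $(\xi_0,0)$ contains a point $(\xi,\varepsilon)$ with
$$
\varepsilon\ne0,\qquad \xi\in X_\varepsilon,\qquad \dim_\xi X_\varepsilon\le\delta.
$$
\end{lemma}
\begin{Proof}
Let $Z$ be an irreducible component of $\Psi^{-1}(F)$ through $(\xi_0,0)$. By Krull's theorem $\dim Z\ge\delta+1$, so $Z$ is not contained in the hyperplane $\varepsilon=0$. The condition $\dim_\xi X_\varepsilon\le\delta$ is open on $\Psi^{-1}(F)$ by semicontinuity of the local fibre dimension \cite[Th.~14.8]{Eis}. This condition, the condition $\varepsilon\ne0$ and the given neighbourhood define three non-empty open subsets of $Z$. They intersect because $Z$ is irreducible.
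\end{Proof}

{\bf 4.2. Elimination of a constant entry.}
We first treat the case $b_1=a_2$.

\begin{lemma}
\label{cancel}
Let $(\tau,B)$ be admissible, $r\ge2$ and $b_1=a_2$. Put
$$
\tau^*=(a_1,a_3,\ldots,a_r;\,b_2,\ldots,b_r),\qquad B^*=\{i-1:i\in B\}.
$$
Then $(\tau^*,B^*)$ is admissible of degree $n$. If $F$ has a good representation for $(\tau^*,B^*)$, then it has one for $(\tau,B)$.
\end{lemma}
\begin{Proof}
By (\ref{adm}) we have $2\notin B$, and the inequalities (\ref{adm}) for $(\tau^*,B^*)$ are among those for $(\tau,B)$.

Consider the open subset of $\M(\tau,B)$ where the constant $m=M_{21}$ is non-zero. Form the matrix with entries
$$
M_{ij}-m^{-1}M_{i1}M_{2j},\qquad i\ne2,\quad j\ge2,
$$
multiply its first row by $-m$, and call the result $M^*$. Then $\det M^*=\det M$. For $i\in B$ the entry $M_{i1}$ has degree $a_2-a_i\le0$ and therefore vanishes. So the entries in the marked rows are unchanged, and $M^*\in\M(\tau^*,B^*)$.

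The second row and the first column of $M$, together with $M^*$, can be prescribed freely subject to $m\ne0$, and they determine $M$. Thus our open subset is a product with the factor $\M(\tau^*,B^*)$, and the determinant depends only on this factor. Hence (G1) for $M^*$ implies (G1) for $M$.

Take for $M^*$ a good representation, put $m=-1$, and let the other entries of the second row and the first column be zero. The cofactors of the first row of $M$ are then $0$ and, up to sign, those of the first row of $M^*$. This gives (G2).
\end{Proof}

{\bf 4.3. Restriction to a line.}
In this subsection and the next, $(\tau,B)$ is admissible, $r\ge2$ and $b_1>a_2$. The second row has no entries of degree zero, so we may assume that $2\notin B$. Put
$$
\tau'=(a'_1,\ldots,a'_r;\,b_1,\ldots,b_r),\qquad a_1'=a_1-1,\quad a_2'=a_2+1,\quad a_i'=a_i\ \ (i\ge3),
$$
and let $e=a_2-a_1+1$. Since $b_i\ge b_{i-1}\ge a_i$ for $i\ge2$, we have
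\begin{equation}
\label{e}
1\le e\le b_1-a_1\le n.
\end{equation}

For $c\in\mathbb Z$ let $T_c=\bigoplus_{j=1}^rS_{b_j-c}$, regarded as a space of rows. Then
$$
\M(\tau',B)=T_{a_1-1}\times\V,
$$
where $\V$ is the space of the $(r-1)\times r$ matrices formed by rows $2,\ldots,r$. For $V\in\V$ consider the linear maps
$$
D_V\colon T_c\to S_{n+a_1-1-c},\qquad D_V(w)=\det(w;V),
$$
and put $I(V)=D_V(T_{a_1-1})\subset S_n$. For $p\in S_1$ and $q\in S_e$ put
$$
J(p,q,V)=\{D_V(ps-qt):\ s\in T_{a_1},\ t\in T_{a_2}\}\subset S_n.
$$
Here $ps-qt\in T_{a_1-1}$ by the choice of $e$. We write $(p,q)_n=pS_{n-1}+qS_{n-e}$.

\begin{lemma}
\label{line}
Suppose that $p\ne0$, that $p$ does not divide $q$, and that $V$ has rank $r-1$ at every point of the line $\ell=\{p=0\}$. Then the codimension $\gamma$ of $I(V)$ in $S_n$ depends only on $\tau$, and
$$
J(p,q,V)=I(V)\cap(p,q)_n,\qquad \codim J(p,q,V)=\gamma+e.
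$$
\end{lemma}
\begin{Proof}
By the rank assumption, for every $c$ there is an exact sequence of vector bundles on $\ell\cong\mathbb P^1$:
\begin{equation}
\label{seq}
0\to\bigoplus_{i=2}^r\OO_\ell(a'_i-c)\xrightarrow{\ \lambda\mapsto\lambda V\ }\bigoplus_{j=1}^r\OO_\ell(b_j-c)\xrightarrow{\ D_V\ }\OO_\ell(n+a_1-1-c)\to0.
\end{equation}
Forms on $\ell$ lift to the plane. Taking global sections in (\ref{seq}), we obtain two facts.
\begin{enumerate}
\item[(a)] If $w\in T_c$ and $p$ divides $D_V(w)$, then $w=\lambda V+ps$ with $\lambda\in\bigoplus_{i\ge2}S_{a_i'-c}$ and $s\in T_{c+1}$.
\item[(b)] If $c\le a_2$, then $D_V\colon T_c\to S_{n+a_1-1-c}$ is surjective modulo $p$.
\end{enumerate}
For (b), note that $a'_i-c\ge0$ for all $i\ge2$, so that $H^1$ of the first term of (\ref{seq}) vanishes.

If $D_V(w)=0$, then in (a) also $D_V(s)=0$, because $D_V(\lambda V)=0$. Since $T_c=0$ for large $c$, descending induction on $c$ shows that the kernel of $D_V$ on $T_c$ consists of the rows $\lambda V$. The map $\lambda\mapsto\lambda V$ is injective. So the kernel has dimension $\sum_{i\ge2}\dim S_{a'_i-c}$, and $\gamma$ depends only on $\tau$.

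The inclusion $J(p,q,V)\subset I(V)\cap(p,q)_n$ is clear. Conversely, let
$$
H=D_V(w)=pH_1+qH_2,\qquad w\in T_{a_1-1},\quad H_2\in S_{n-e}.
$$
We have $n+a_1-1-a_2=n-e$. By (b) with $c=a_2$, there is $t\in T_{a_2}$ with $D_V(t)\equiv-H_2$ modulo $p$. Then $p$ divides $D_V(w+qt)$. By (a), $w+qt=\lambda V+ps$ with $s\in T_{a_1}$. Hence $H=D_V(ps-qt)\in J(p,q,V)$.

Finally, (b) with $c=a_1-1$ gives $I(V)+(p,q)_n=S_n$. The codimension of $(p,q)_n$ is $(n+1)-(n-e+1)=e$ by (\ref{e}). So the intersection has codimension $\gamma+e$.
\end{Proof}

{\bf 4.4. Changing the degrees of two rows.}
The next lemma is the main step of the proof. By Lemma~\ref{line}, the limiting equation of Example~\ref{ex2} splits into a condition on $V$ and a condition on $(p,q)$. The first is the problem for the type $\tau'$, and the second was solved in Example~\ref{ex1}.

\begin{lemma}
\label{balance}
If $F$ has a good representation for $(\tau',B)$, then it has one for $(\tau,B)$.
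\end{lemma}
\begin{Proof}
Write $V=(\rho;R)$, where $\rho\in T_{a_2+1}$ is the top row of $V$ and $R$ consists of the other $r-2$ rows. Let
$$
E=S_1\times S_e\times\V\times T_{a_1}\times T_{a_2},\qquad \xi=(p,q,V,s,t)\in E,
$$
and define $\Psi\colon E\times k\to S_n$ by
$$
\Psi(\xi,\varepsilon)=D_V(ps-qt)+\varepsilon\det(s;t;R).
$$
We have $q\rho\in T_{a_1}$ and $p\rho\in T_{a_2}$. So for $\varepsilon\ne0$ the matrix
\begin{equation}
\label{newM}
M(\xi,\varepsilon)=(\varepsilon^{-1}q\rho+s;\ p\rho+\varepsilon t;\ R)
\end{equation}
lies in $\M(\tau,B)$. Expanding in its first two rows gives
\begin{equation}
\label{detPsi}
\det M(\xi,\varepsilon)=\Psi(\xi,\varepsilon).
\end{equation}
We check the hypotheses of Lemma~\ref{persist} for $\Psi$.

\emph{A point of $X_0$.}
Let $(w_0;V_0)$ be a good representation for $(\tau',B)$. By (G2), the maximal minors of $V_0$ have finitely many common zeros in $\mathbb P^2$. Choose a line $p_0=0$ that avoids them and is not a component of $F=0$. By (\ref{e}) and Example~\ref{ex1}, there is $q_0\in S_e$, not divisible by $p_0$, with $F\in(p_0,q_0)_n$. Also $F=D_{V_0}(w_0)\in I(V_0)$. By Lemma~\ref{line} there are $s_0,t_0$ such that $\xi_0=(p_0,q_0,V_0,s_0,t_0)$ satisfies $\Psi(\xi_0,0)=F$.

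\emph{The dimension of $X_0$.}
The hypotheses of Lemma~\ref{line} and the condition $p\nmid F$ are open, and we work where they hold. In particular, $D_V$ has constant rank $\dim S_n-\gamma$ on $T_{a_1-1}$ for $V$ near $V_0$. Hence the set
$$
Y=\{V:\ F\in I(V)\}
$$
is closed in a neighbourhood of $V_0$. Over this neighbourhood, the fibre $\{(w;V):D_V(w)=F\}$ is an affine bundle over $Y$ of rank $\dim T_{a_1-1}-\dim S_n+\gamma$. Condition (G1) for $(w_0;V_0)$ therefore gives
\begin{equation}
\label{dimY}
\dim_{V_0}Y\le\dim\V-\gamma.
\end{equation}

Next, let $P$ be the set of pairs $(p,q)$ with $p\ne0$, $p\nmid F$, $p\nmid q$ and $F\in(p,q)_n$. For fixed $p$, the restriction of $q$ to the line divides the non-zero restriction of $F$. It therefore lies in a finite union of one-dimensional subspaces of a space of dimension $e+1$. Thus
\begin{equation}
\label{dimP}
\dim P\le\dim S_1+\dim S_e-e.
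\end{equation}

Near $\xi_0$ the set $X_0$ projects to $P\times Y$. By Lemma~\ref{line}, the fibres of this projection are affine spaces of dimension
\begin{equation}
\label{dimF}
\dim T_{a_1}+\dim T_{a_2}-\dim S_n+\gamma+e.
\end{equation}
Adding (\ref{dimY}), (\ref{dimP}) and (\ref{dimF}), we get $\dim_{\xi_0}X_0\le\dim E-\dim S_n$.

\emph{Passage to $\varepsilon\ne0$.}
The cofactors of the first row of (\ref{newM}) are, up to sign, the maximal minors of $(p\rho+\varepsilon t;R)$. These minors depend polynomially on $(\xi,\varepsilon)$. At $(\xi_0,0)$ they are the maximal minors of $V_0$ multiplied by $p_0$, so no irreducible factor of $F$ divides all of them. This property persists in an open neighbourhood of $(\xi_0,0)$.

Choose $(\xi,\varepsilon)$ in this neighbourhood by Lemma~\ref{persist}. By (\ref{detPsi}), the matrix $M=M(\xi,\varepsilon)$ has determinant $F$, and it satisfies (G2). For our fixed $\varepsilon\ne0$, the rows $s$ and $t$ can be recovered from (\ref{newM}). So the map
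$$
E\to S_1\times S_e\times T_{a_2+1}\times\M(\tau,B),\qquad \xi\mapsto(p,q,\rho,M(\xi,\varepsilon)),
$$
is an isomorphism of varieties. It takes $X_\varepsilon$ onto $S_1\times S_e\times T_{a_2+1}\times\det^{-1}(F)$. Hence the inequality $\dim_\xi X_\varepsilon\le\dim E-\dim S_n$ is exactly (G1) for $M$.
\end{Proof}

{\bf 4.5. Main theorem about determinantal representations.}
Lemmas~\ref{cancel} and~\ref{balance} combine into the following result.

\begin{theorem}
\label{th2}
If $(\tau,B)$ is admissible of degree $n$, then every non-zero form $F\in S_n$ has a good representation in $\M(\tau,B)$.
\end{theorem}
\begin{Proof}
We use induction on $r$ and, for fixed $r$, on the non-negative integer
$$
\nu=\sum_{i=2}^r(b_{i-1}-a_i).
$$
For $r=1$ the matrix $(F)$ is good: the fibre is a point and the cofactor is $1$. Let $r\ge2$. If $b_1=a_2$, which is the case in particular when $\nu=0$, we apply Lemma~\ref{cancel}.

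Let $b_1>a_2$, and assume as before that $2\notin B$. Let $m$ be the largest index with $a_m=a_2$. In $\tau'$, move the second row to position $m$, each row keeping its mark. The resulting type is ordered, and we claim that it is admissible. The rows in positions $2,\ldots,m-1$ have the parameter $a_2<b_1$, so they satisfy the strict inequality in (\ref{adm}). The row in position $m$ is unmarked and has the parameter $a_2+1\le b_1$. The rows below it have not changed.

The number $\nu$ has decreased by one, so $F$ has a good representation of this type. Move the row back and, if necessary, change the sign of the first row. This gives a good representation for $(\tau',B)$, and Lemma~\ref{balance} applies.
\end{Proof}

\noindent{\bf Proof of Theorem~\ref{th1}.}
The last assertion is Theorem~\ref{th2} with $B=\varnothing$, the form $F=0$ being represented by the zero matrix. Clearly (iii) implies (ii). Also (ii) implies (i), since a general ternary form is irreducible.

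We show that (i) implies (iii) by induction on $r$, assuming $\tau$ ordered. If $b_i\ge a_{i+1}$ for all $i<r$, then (iii) has just been proved. Otherwise $b_i<a_{i+1}$ for some $i$. Then all matrices of type $\tau$ are block triangular, with diagonal blocks of sizes $i$ and $r-i$. In a representation of an irreducible form, one of these blocks has a non-zero constant determinant, and the other has an irreducible determinant of degree $n$. We keep the former block and apply the induction hypothesis to the type of the latter.
\hfill$\scriptstyle\blacksquare$

\begin{remark}
No assumption on the singularities of $F$ was needed, because the induction controls only the dimension of the fibre and not its smoothness. In (\ref{dimP}) it is enough that a non-zero binary form has finitely many divisors up to scalars, whether or not its roots are simple.
\end{remark}

\begin{remark}
The proof uses that $k$ is algebraically closed, and it treats rows and columns differently. We make no claim about real or symmetric representations.
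\end{remark}

\section{Sums of two products and of four squares}

The case $r=2$ of Theorem~\ref{th1} gives the following statement.

\begin{theorem}
\label{th3}
{\rm(a)} Let $0\le\alpha,\beta\le n$. Every $F\in S_n$ can be written as $F=A_1C_1+A_2C_2$ with $A_1\in S_\alpha$, $C_1\in S_{n-\alpha}$, $A_2\in S_\beta$, $C_2\in S_{n-\beta}$.

{\rm(b)} Let $\operatorname{char}k\ne2$. Every $F\in S_{2d}$ is a sum of four squares of forms of degree $d$. For $d\ge3$ the number four cannot be lowered.
\end{theorem}
\begin{Proof}
(a) Interchanging the factors in each product, and then the two products, we may assume that $\alpha\le\beta\le n/2$. The type $(\alpha+\beta-n,0;\,\alpha,\beta)$ is ordered and satisfies $b_1\ge a_2$. Its second row has degrees $\alpha,\beta$, so Theorem~\ref{th1} applies.

(b) Take $\alpha=\beta=d$ and use the identity $4AC=(A+C)^2+\bigl(\sqrt{-1}\,(A-C)\bigr)^2$.

The sum of three squares is invariant under the group $SO_3$, which acts freely on linearly independent triples of forms. Hence the sums of three squares form a set of codimension at least
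$$
\binom{2d+2}{2}-3\binom{d+2}{2}+3=\frac{(d-1)(d-2)}{2}
$$
in $S_{2d}$. This number is positive for $d\ge3$.
\end{Proof}

\section{Line bundles and finite subschemes on a given curve}

{\bf 6.1. Statement of the problem.}
Let $C=\{F=0\}$ be an integral plane curve of degree $n$, and let $L$ be a torsion-free sheaf of rank one on $C$. If $C$ is smooth, this means that $L$ is a line bundle. The module $\Gamma_*(L)=\bigoplus_m H^0(C,L(m))$ has a minimal free resolution
\begin{equation}
\label{res}
0\to\bigoplus_{j=1}^rS(-b_j)\xrightarrow{\ M\ }\bigoplus_{i=1}^rS(-a_i)\to\Gamma_*(L)\to0,
\end{equation}
in which $\det M=F$ up to a non-zero scalar; see \cite[Theorem~A]{Beauville}. The type of $M$ records the graded Betti numbers of $L$, and it determines all the dimensions $h^0(C,L(m))$. We ask which types occur on a given curve $C$.

\medskip
{\bf 6.2. Main theorem about Betti numbers.}
It turns out that the answer depends only on $n$.

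\begin{theorem}
\label{th4}
Let $C$ be any integral plane curve of degree $n$, and let $\tau$ be an ordered type of degree $n$. There is a torsion-free sheaf of rank one on $C$ with minimal resolution $(\ref{res})$ if and only if $b_{i-1}>a_i$ for $i=2,\ldots,r$.
\end{theorem}
\begin{Proof}
Necessity is the classical part (cf. \cite{GP}). In a minimal resolution $M$ has no non-zero constant entries. If $b_{i-1}\le a_i$, then $M$ is block triangular, and both diagonal blocks have determinants of positive degree. This contradicts the irreducibility of $F$.

Conversely, suppose that the strict inequalities hold. Then $(\tau,\{2,\ldots,r\})$ is admissible, and all entries of the first row have positive degree. Theorem~\ref{th2} gives a matrix $M$ of type $\tau$ with $\det M=F$ and without non-zero constant entries.

Let $L$ be the cokernel of the corresponding map of vector bundles on $\mathbb P^2$. It is annihilated by $F$, so it is a sheaf on $C$. It has a locally free resolution of length one, so it has no zero-dimensional associated points and is torsion-free on $C$. Its rank is the order of vanishing of $\det M$ along $C$, which is one. Since $H^1(\mathbb P^2,\OO(m))=0$ for all $m$, taking sections gives (\ref{res}). This resolution is minimal by the choice of $M$.
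\end{Proof}

{\bf 6.3. Finite subschemes.}
Condition (G2) yields a similar result for subschemes, and here the curve need not be reduced or irreducible. Let $Z\subset\mathbb P^2$ be a non-empty finite subscheme. Its ideal has a minimal resolution
\begin{equation}
\label{resZ}
0\to\bigoplus_{i=2}^{r}S(-e_i)\to\bigoplus_{j=1}^rS(-d_j)\to I_Z\to0,
\end{equation}
where $d_1\ge\ldots\ge d_r$, $e_2\ge\ldots\ge e_r$ and $\sum e_i=\sum d_j$. By the Hilbert--Burch theorem \cite[Th.~20.15]{Eis}, $I_Z$ is generated by the maximal minors of the first map. Conversely, consider a matrix with these degrees, without non-zero constant entries, whose maximal minors have no common factor. By the same theorem, it defines a finite subscheme with minimal resolution (\ref{resZ}).

\begin{theorem}
\label{th5}
Suppose that $(\ref{resZ})$ is the minimal resolution of some finite subscheme of $\mathbb P^2$. Then every plane curve of degree $n\ge e_2$ contains a finite subscheme, not necessarily reduced, with the same graded Betti numbers.
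\end{theorem}
\begin{Proof}
Write the first map in (\ref{resZ}) as a matrix with rows $i=2,\ldots,r$ and entries of degrees $e_i-d_j$. We claim that $e_i>d_{i-1}$ for all $i$. Otherwise rows $i,\ldots,r$ would vanish outside columns $i,\ldots,r$. The determinant of this square block would then be a non-unit dividing all maximal minors, which is impossible.

Put $a_1=-n$, $a_i=-e_i$ for $i\ge2$, and $b_j=-d_j$. This is an ordered type of degree $n$, and it is admissible with $B=\{2,\ldots,r\}$. By Theorem~\ref{th2}, the equation $F$ of the curve has a good representation $(w;V)$. The matrix $V$ has no non-zero constant entries, and by (G2) its maximal minors have no common factor. So they define a finite subscheme with resolution (\ref{resZ}). Expanding $\det(w;V)=F$ along the first row shows that this subscheme lies on the curve.
\end{Proof}

\begin{thebibliography}{99}

\bibitem{Beauville} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

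\bibitem{BT} G.~Blekherman, Z.~Teitler, \emph{On maximum, typical and generic ranks}, Math. Ann. \textbf{362} (2015), 1021--1031.

\bibitem{CCG} E.~Carlini, L.~Chiantini, A.~V.~Geramita, \emph{Complete intersections on general hypersurfaces}, Michigan Math. J. \textbf{57} (2008), 121--136.

\bibitem{CM} L.~Chiantini, J.~Migliore, \emph{Determinantal representation and subschemes of general plane curves}, Linear Algebra Appl. \textbf{436} (2012), 1001--1013.

\bibitem{Dickson} L.~E.~Dickson, \emph{Determination of all general homogeneous polynomials expressible as determinants with linear elements}, Trans. Amer. Math. Soc. \textbf{22} (1921), 167--179.

\bibitem{Dixon} A.~C.~Dixon, \emph{Note on the reduction of a ternary quantic to a symmetrical determinant}, Proc. Cambridge Philos. Soc. \textbf{11} (1902), 350--351.

\bibitem{Eis} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, New York, 1995.

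\bibitem{EH} D.~Eisenbud, J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem{FOS} R.~Fr\"oberg, G.~Ottaviani, B.~Shapiro, \emph{On the Waring problem for polynomial rings}, Proc. Natl. Acad. Sci. USA \textbf{109} (2012), 5600--5602.

\bibitem{GP} L.~Gruson, C.~Peskine, \emph{Genre des courbes de l'espace projectif}, in: Algebraic Geometry (Troms\o, 1977), Lecture Notes in Math. \textbf{687}, Springer, 1978, 31--59.

\bibitem{LORS} S.~Lundqvist, A.~Oneto, B.~Reznick, B.~Shapiro, \emph{On generic and maximal $k$-ranks of binary forms}, J. Pure Appl. Algebra \textbf{223} (2019), 2062--2079.

\bibitem{U} \emph{A uniform bound for sums of powers of complex forms}, preprint, arXiv:2612.09441 (2026).

\end{thebibliography}

\end{document}
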